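\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{A Rectifiable Space That Is Neither Retral\\ Nor a Coset Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in ZFC, a connected separable metrizable commutative topological loop that is not a retract of any topological group. Thus a metrizable rectifiable space need not be retral. The same loop is not a coset space, and no separable or connected topological group acts on it continuously and transitively. We also give a $\sigma$-compact Polish Mal'tsev subspace of the plane that is a retract of no rectifiable space and of no coset space. This answers negatively the question of Feng and Gartside whether $\sigma$-pseudocompact Mal'tsev spaces are retral.
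\end{abstract}

\section*{Introduction}

A \emph{Mal'tsev operation} is a ternary operation satisfying $p(x,y,y)=x=p(y,y,x)$ \cite{Maltsev1954}, and a space carrying a continuous one is a \emph{Mal'tsev space}. The basic examples are the \emph{retral} spaces, that is, the retracts of topological groups. Under compactness assumptions there are no others. Sipacheva \cite{Sipacheva1991} proved that compact Mal'tsev spaces are retral, and Reznichenko and Uspenskij \cite{RU1998} extended this to pseudocompact spaces. Without such assumptions the implication fails, by an example of Gartside, Reznichenko and Sipacheva \cite{GRS1997}. A recent account is given in \cite{SS2024}.

Much closer to groups are the \emph{rectifiable} spaces, which are the underlying spaces of topological left loops (see, e.g., \cite{Arh2002,BR2017}). They are homogeneous Mal'tsev spaces, and many theorems on topological groups extend to them. For instance, first countable rectifiable $T_0$-spaces are metrizable \cite{Gulko1996}, and compact rectifiable spaces are Dugundji \cite{Usp1989}. The sphere $S^7$ is rectifiable without being homeomorphic to a topological group, but it is still a retract of one.

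A homogeneous space may also arise from a group as a \emph{coset space}. Ford \cite{Ford1954} found a homogeneous space that is not of this form, and van Mill \cite{vM2004,vM2008} found separable metrizable and Polish examples. A compact rectifiable space is always a coset space, because its translations form a continuous section of an orbit map of its homeomorphism group.

In the compact case, then, a rectifiable space is both a retract and a quotient of a topological group. This leads to the following \emph{retraction question}:

\medskip
\emph{Is every Tychonoff rectifiable space, or at least every metrizable topological loop, a retract of a topological group?}
\medskip

Its companion is the \emph{coset question}:

\medskip
\emph{Is every Tychonoff rectifiable space, or at least every metrizable topological loop, a coset space?}
\medskip

We know of no earlier answer to either question. The closest result is the example in \cite{GRS1997}. A non-retral Mal'tsev space does not by itself settle the retraction question, since, as we shall see, it need not be a retract of a rectifiable space. Even for Mal'tsev spaces the limits of the positive results have been unclear: Feng and Gartside \cite[Question~4.16(i)]{FG} asked whether every $\sigma$-pseudocompact Mal'tsev space is retral.

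\medskip
\noindent\textbf{Our contribution.}
We answer the retraction question and the coset question negatively with one separable metrizable loop. In a group, $zx^{-1}y$ is at once a right translate of $z$ by $x^{-1}y$ and a left translate of $y$ by $zx^{-1}$. A retral space therefore has a single Mal'tsev operation satisfying two equicontinuity conditions. In a loop, each condition is satisfied by a suitable bracketing, but the two bracketings differ. We build a loop in which no Mal'tsev polynomial satisfies both conditions, and then pass to a subloop on which every continuous operation is a polynomial. The last step uses the classical technique of eliminating unwanted maps by transfinite recursion, which van Mill \cite{vM1983} applied to Boolean groups.

\medskip
\noindent\textbf{We prove three theorems.}
\begin{itemize}
\item \emph{A non-retral loop.} There is a connected separable metrizable topological Steiner loop $X$ that is not a retract of any topological group (Theorem~\ref{thm:main}).

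\item \emph{Transitive actions.} The space $X$ is not a coset space. Every topological group acting continuously and transitively on $X$ has an open normal subgroup of uncountable index (Theorem~\ref{thm:coset}).

\item \emph{A planar Mal'tsev space.} There is a $\sigma$-compact Polish Mal'tsev subspace of the plane that is a retract of no rectifiable space and of no coset space (Theorem~\ref{thm:plane}). In particular, the question of Feng and Gartside has a negative answer.
\end{itemize}

Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:loop} constructs the loop and proves that it is not retral. In Section~\ref{sec:further}, Subsection~\ref{subsec:actions} treats group actions and Subsection~\ref{subsec:plane} treats the planar example. Section~\ref{sec:conclusion} lists some remaining problems.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC and write $\mathfrak c$ for the cardinality of the continuum. Retractions are continuous maps and are not required to preserve any algebraic structure. Continuity of an operation or an action always means joint continuity.

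\begin{definition}[see \cite{BR2017}]\label{def:rect}
A space $X$ is \emph{rectifiable} if there are a point $e\in X$ and a homeomorphism of $X^2$ of the form $(x,y)\mapsto(x,x\cdot y)$ such that $x\cdot e=x$ for all $x$.
\end{definition}

We write the inverse homeomorphism as $(x,y)\mapsto(x,x\backslash y)$. Then $x\cdot(x\backslash y)=y$ and $x\backslash x=e$, so $z\cdot(x\backslash y)$ is a continuous Mal'tsev operation.

A \emph{Steiner loop} is a set with a multiplication and an element $e$ satisfying
\[
xe=x,\qquad xy=yx,\qquad x(xy)=y.
\]
Both divisions then coincide with the multiplication. Hence any topology making the multiplication continuous yields a topological loop, and in particular a rectifiable space.

A \emph{coset space} is a space homeomorphic to $G/K$, where $K$ is a closed subgroup of a topological group $G$. The natural action of $G$ on $G/K$ is continuous and transitive, and its orbit maps are open.

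The following condition will be our obstruction to being retral.

\begin{definition}\label{def:stable}
A Mal'tsev operation $p$ on a space $X$ is \emph{stable} at $z_0\in X$ if for every neighbourhood $O$ of $z_0$ there is a neighbourhood $O'$ of $z_0$ with the following property: each $x\in X$ has a neighbourhood $U_x$ such that
\[
p(z,x,y)\in O\qquad\text{for all } z\in O',\ y\in U_x.
\]
\end{definition}

The point is that $O'$ does not depend on $x$. We write $p^*(z,x,y)=p(y,x,z)$ for the \emph{reverse} of $p$, which is again a Mal'tsev operation.

\begin{lemma}\label{lem:stable}
Every retral space has a continuous Mal'tsev operation $p$ such that both $p$ and $p^*$ are stable at every point.
\end{lemma}

\begin{proof}
Let $r:G\to X$ be a retraction of a topological group, and put $p(z,x,y)=r(zx^{-1}y)$. Given $z_0$ and $O$, choose neighbourhoods $N$ of $z_0$ and $V$ of $1$ in $G$ with $NV\cup VN\subseteq r^{-1}(O)$. The sets $O'=X\cap N$ and $U_x=X\cap xV\cap Vx$ work for both $p$ and $p^*$.
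\end{proof}

We next describe the Boolean version of Graev's norm \cite{Graev1948}. Let $(Y,d)$ be a metric space. The finite subsets of $Y$ form a vector space over $\mathbb F_2$ under symmetric difference, with the singletons $[y]$ as a basis. Let $B(Y)$ be the subspace of sets of even cardinality, and put
\[
\|a\|=\inf\Bigl\{\sum_{i=1}^k d(y_i,y_i') : k\geq0,\ a=\sum_{i=1}^k([y_i]+[y_i'])\Bigr\}
\qquad(a\in B(Y)).
\]
In any such representation, $a$ is the set of vertices of odd degree in the multigraph with edges $y_iy_i'$. Every vertex of odd degree is joined by a path to another one. Therefore
\begin{equation}\label{eq:lower}
\|a\|\geq\dist(y,a\setminus\{y\})\qquad\text{whenever } y\in a.
\end{equation}
It follows that $\|a+b\|$ is an invariant metric on $B(Y)$ and that $\|[y]+[y']\|=d(y,y')$. Thus $B(Y)$ is a metrizable topological group, and it is separable if $Y$ is.

We shall need four classical theorems.

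\begin{proposition}\label{prop:classical}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A continuous map from a subset of a metrizable space into a Polish space extends continuously to a $G_\delta$ set \cite[3.8]{Kechris}.
\item Every Borel subset of a Polish space is a continuous image of a Polish space. The image of a continuous injection between Polish spaces is Borel \cite[13.7, 15.1]{Kechris}.
\item \textup{(Mycielski)} If $Y$ is a nonempty Polish space without isolated points and $N\subseteq Y^2$ is meagre, then there is a Cantor set in $Y$ no two distinct points of which form a pair in $N$ \cite[19.1]{Kechris}.
\item \textup{(Sierpi\'nski)} If $[0,1]$ is the union of countably many pairwise disjoint closed sets, then only one of them is nonempty \cite[6.1.27]{Engelking}.
\end{enumerate}
\end{proposition}

Let $S$ be a Polish space and $m\geq1$. We call $R\subseteq S^m$ \emph{thin} if there is a countable set $Q\subseteq S$ such that every tuple in $R$ has a coordinate in $Q$. The next lemma goes back to Przymusi\'nski \cite{Prz1978}; we include a short proof.

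\begin{lemma}\label{lem:thin}
If $R\subseteq S^m$ is Borel and not thin, and $C\subseteq S$ has cardinality less than $\mathfrak c$, then some tuple in $R$ has no coordinate in $C$.
\end{lemma}

\begin{proof}
Let $h=(h_1,\dots,h_m)$ map a Polish space continuously onto $R$. Delete from its domain all open sets with thin image. Their union has thin image, by the Lindel\"of property. Hence the remaining closed set $Y$ is nonempty, and no nonempty relatively open subset of $Y$ has thin image. In particular, $Y$ has no isolated points, and each closed set $\{(y,y')\in Y^2:h_i(y)=h_j(y')\}$ is nowhere dense. Proposition~\ref{prop:classical}(3) gives $\mathfrak c$ tuples in $R$ whose sets of coordinates are pairwise disjoint. At most $|C|$ of these sets meet $C$.
\end{proof}

\section{A topological loop that is not retral}\label{sec:loop}

We first define a large loop $E$ and study its polynomials. We then select a subloop whose continuous operations are all polynomials.

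Let $H$ be the real Hilbert space $\ell_2$, with norm $|\cdot|$. Put
\[
S=H\setminus\{0\},\qquad A=B(H),\qquad \hat s=[s]+[0]\quad(s\in H).
\]
The elements $\hat s$ with $s\in S$ form a basis of $A$. Moreover $\hat0=0$ and $\|\hat s+\hat t\|=|s-t|$. For $Q\subseteq S$, let $A_Q$ be the span of $\{\hat q:q\in Q\}$.

Choose nonempty finite sets $D_1\subseteq D_2\subseteq\cdots\subseteq A$ with dense union, and define
\[
\mu(u)=1+\sum_{k=1}^\infty\max\Bigl\{0,\ \dist(u,D_k)-\frac1{1+\|u\|}\Bigr\}\qquad(u\in A).
\]
For points $\mathbf y=(u,v)$ and $\mathbf y'=(u',v')$ of $A^2$, put
\begin{align*}
d(\mathbf y,\mathbf y')&=\min\{1,\ \|u+u'\|+\|v+v'\|\},\\
\rho(\mathbf y,\mathbf y')&=d(\mathbf y,\mathbf y')+\sup_{\mathbf z\in A^2}\bigl|\mu(u)\,d(\mathbf y,\mathbf z)-\mu(u')\,d(\mathbf y',\mathbf z)\bigr|.
\end{align*}

\begin{lemma}\label{lem:metric}
The function $\mu$ is finite and continuous, and $\rho$ is a metric inducing the product topology on $A^2$. Furthermore:
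\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\rho(\mathbf y,\mathbf y')\geq\mu(u)\,d(\mathbf y,\mathbf y')$ for $\mathbf y=(u,v)$ and all $\mathbf y'$;
\item if $\delta>0$ and a sequence $(u_j)$ in $A$ satisfies $\|u_j\|\geq4/\delta$ and $\|u_i+u_j\|\geq\delta$ for $i\neq j$, then $\mu(u_j)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $u$ satisfies $\dist(u,D_k)<1/(1+\|u\|)$ for some $k$. This inequality persists on a neighbourhood of $u$, and there all summands of index at least $k$ vanish. So $\mu$ is finite and continuous. Clearly $\rho$ is a metric, and
\[
d(\mathbf y,\mathbf y')\leq\rho(\mathbf y,\mathbf y')\leq(1+\mu(u))\,d(\mathbf y,\mathbf y')+|\mu(u)-\mu(u')|.
\]
Hence $\rho$ and $d$ induce the same topology. Taking $\mathbf z=\mathbf y'$ gives (1).

For (2), fix $k$. An open ball of radius $\delta/2$ contains at most one $u_j$, so $\dist(u_j,D_k)\geq\delta/2$ for all large $j$. For these $j$, each of the first $k$ summands of $\mu(u_j)$ is at least $\delta/4$.
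\end{proof}

Let $Z=B(A^2)$, with the norm defined by $\rho$. We abbreviate $[(u,v)]$ to $[u,v]$. Define $f:A^2\to Z$ by
\begin{equation}\label{eq:f}
f(a,b)=[a,b]+[b,a]+[a,c]+[c,a]+[b,c]+[c,b],\qquad c=a+b.
\end{equation}
This expression is symmetric in $a,b,c$. It vanishes if two of them coincide, and otherwise it is a set of six points. The map $f$ is continuous, since $\|f(a,b)+f(a',b')\|$ is at most the sum of the six $\rho$-distances between corresponding pairs.

We form the usual central extension
\[
E=A\times Z,\qquad (a,\zeta)(b,\eta)=\bigl(a+b,\ \zeta+\eta+f(a,b)\bigr),\qquad e=(0,0).
\]
Since $f(a,0)=0$ and $f(a,b)=f(b,a)=f(a,a+b)$, this is a Steiner loop. With the product topology it is a separable metrizable topological loop. We denote the coordinate projections by $\pi_A$ and $\pi_Z$. We identify $H$ with a subspace of $E$ by means of $s\mapsto(\hat s,0)$, so that $0$ is identified with $e$.

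A \emph{polynomial with parameters in} $Q\subseteq S$ is a map $E^n\to E$ obtained by finitely many multiplications from the projections and the constants in $Q\cup\{e\}$. If $Q$ is not mentioned, then $Q=S$. Polynomials are continuous, and each needs only finitely many parameters.

A \emph{form} in $n$ variables is a map
\[
\ell:A^n\to A,\qquad \ell(a)=\varepsilon_1a_1+\dots+\varepsilon_na_n+c,
\]
with \emph{slope} $(\varepsilon_1,\dots,\varepsilon_n)\in\mathbb F_2^n$ and \emph{constant term} $c\in A$. A \emph{triangle} is a set $\tau=\{\ell,\ell',\ell''\}$ of three distinct forms with sum zero. We put $f_\tau(a)=f(\ell(a),\ell'(a))$, which does not depend on the ordering of $\tau$. Two distinct triangles have at most one form in common.

\begin{lemma}\label{lem:normal}
Let $P:E^n\to E$ be a polynomial with parameters in $Q$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are a form $\ell_0$, with slope $(\varepsilon_i)$, and a finite set $\mathcal T$ of triangles, with all constant terms in $A_Q$, such that for $x_i=(a_i,\zeta_i)$ we have
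\begin{equation}\label{eq:normal}
P(x_1,\dots,x_n)=\Bigl(\ell_0(a),\ \sum_{i=1}^n\varepsilon_i\zeta_i+\sum_{\tau\in\mathcal T}f_\tau(a)\Bigr).
\end{equation}
Moreover, if $\psi$ is any $\mathbb F_2$-valued function on forms that vanishes on the constant forms and on the coordinate forms $a_1,\dots,a_n$, then
\begin{equation}\label{eq:parity}
\psi(\ell_0)=\sum_{\tau\in\mathcal T}\sum_{\ell\in\tau}\psi(\ell).
\end{equation}
\item Let $x\in E^n$ be such that $a_1,\dots,a_n$ are linearly independent modulo $A_Q$. If two expressions of the shape \eqref{eq:normal}, with constant terms in $A_Q$, agree at $x$, then they have the same $\ell_0$ and the same $\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction. For projections and constants take $\mathcal T=\varnothing$. Suppose that $P$ and $P'$ have data $(\ell_0,\mathcal T)$ and $(\ell_0',\mathcal T')$. If $\ell_0$, $\ell_0'$ and $\ell_0+\ell_0'$ are distinct, they constitute a triangle $\tau$, and the product $PP'$ has data
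\[
\bigl(\ell_0+\ell_0',\ \mathcal T\mathbin{\triangle}\mathcal T'\mathbin{\triangle}\{\tau\}\bigr).
\]
These data satisfy \eqref{eq:parity}. Otherwise two of the three forms coincide and the third is zero. Then $f(\ell_0(a),\ell_0'(a))=0$ and $\psi(\ell_0+\ell_0')=\psi(\ell_0)+\psi(\ell_0')$, so the data $(\ell_0+\ell_0',\mathcal T\mathbin{\triangle}\mathcal T')$ work.

In (2), evaluation at $a$ is injective on forms with constant term in $A_Q$. Hence the first coordinate of the value determines $\ell_0$, and with it $\sum_i\varepsilon_i\zeta_i$. The second coordinate then determines $\sum_{\tau\in\mathcal T}f_\tau(a)$. As $\tau$ ranges over all triangles with constant terms in $A_Q$, the sets $f_\tau(a)$ are nonempty and pairwise disjoint. So $\mathcal T$ is determined too.
\end{proof}

By (2), the expression \eqref{eq:normal} of a polynomial is unique; we call it the \emph{normal form}. It also follows that two polynomials are equal if they agree on $T^n$ for some infinite $T\subseteq S$. In both cases one evaluates at distinct points outside a suitable finite set $Q$.

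A triangle in one variable $a$ either consists of constant forms or equals
\[
\{a+c,\ a+c',\ c+c'\}\qquad(c\neq c').
\]
For a unary polynomial $P$, let $\Gamma(P)$ be the set of all pairs $\{c,c'\}$ arising in this way from its normal form. We regard $\Gamma(P)$ as a finite graph, whose vertices are the elements of $A$ lying on its edges. The metric $\rho$ was chosen to make the next lemma true.

\begin{lemma}\label{lem:bounded}
For every nonempty open $W\subseteq H$ there is $M>0$ with the following property. If $P$ is a unary polynomial and $\|\pi_ZP(z)\|$ is bounded for $z\in W$, then every vertex of $\Gamma(P)$ has norm less than $M$.
\end{lemma}

\begin{proof}
Since $H$ is infinite-dimensional, there are $\delta>0$ and a bounded sequence $(z_j)$ in $W$ with $|z_i-z_j|\geq\delta$ for $i\neq j$. Put $M=4/\delta+\sup_j|z_j|$.

Suppose that $\{c,c'\}\in\Gamma(P)$ and $\|c\|\geq M$. Put $u_j=\hat z_j+c$. Then $\mu(u_j)\to\infty$ by Lemma~\ref{lem:metric}(2). Let $F$ be the finite set of ordered pairs of distinct forms that lie in a common triangle of the normal form of $P$. Each pair lies in just one triangle, so
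\begin{equation}\label{eq:sum}
\pi_ZP(z_j)=\sum_{(\ell,\ell')\in F}[\ell(\hat z_j),\ell'(\hat z_j)].
\end{equation}
The pair $(a+c,\,c+c')\in F$ contributes the point $\mathbf y_j=(u_j,\,c+c')$.

Every nonzero unary form $\lambda$ satisfies $\liminf_j\|\lambda(\hat z_j)\|>0$. This is clear if $\lambda$ is constant. Otherwise the points $\lambda(\hat z_j)$ are $\delta$-separated, and at most one has norm less than $\delta/2$. Applying this to differences of forms, we find $\gamma>0$ such that, for all large $j$, every other pair in $F$ contributes a point at $d$-distance at least $\gamma$ from $\mathbf y_j$.

For these $j$, the point $\mathbf y_j$ occurs exactly once in \eqref{eq:sum}. By \eqref{eq:lower} and Lemma~\ref{lem:metric}(1),
\[
\|\pi_ZP(z_j)\|\geq\gamma\,\mu(u_j)\longrightarrow\infty.
\]
Thus $\|\pi_ZP\|$ is unbounded on $W$.
\end{proof}

We now prepare the choice of the subloop. For $Q\subseteq S$, let $L(Q)$ be the subloop of $E$ generated by $Q$, and put $L=L(S)$. A \emph{word} is a bracketed product of variables and the symbol $e$. The \emph{support} $\supp x$ of $x=(a,\zeta)\in E$ is the finite set of those $s\in S$ that belong to $a$, or to $u\cup v$ for some $(u,v)\in\zeta$. Clearly
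\begin{equation}\label{eq:supp}
\supp(xy)\subseteq\supp x\cup\supp y.
\end{equation}

Every map $\varphi:H\to H$ with $\varphi(0)=0$ induces a linear map of $A$ by $[s]\mapsto[\varphi(s)]$. This in turn induces a map of $A^2$ and a linear map of $Z$. These maps are compatible with \eqref{eq:f}. We therefore obtain an algebraic endomorphism $\varphi_*$ of $E$ extending $\varphi$. If $\varphi$ is the identity on $\supp x$, then $\varphi_*x=x$.

Fix a Polish space $\overline E$ containing $E$, for instance its metric completion. Write $S^{(m)}$ for the set of $m$-tuples of distinct points of $S$.

\begin{lemma}\label{lem:borel}
The set $L$ is Borel in $\overline E$, and $\{(x,s):x\in L,\ s\in\supp x\}$ is Borel in $\overline E\times S$.
\end{lemma}

\begin{proof}
Call a word $w$ in $m$ variables \emph{full} if $\supp w(t)=\{t_1,\dots,t_m\}$ for all $t\in S^{(m)}$. Let $x\in L\setminus\{e\}$, and enumerate its support as $t\in S^{(m)}$. Let $\varphi$ be the identity on $\supp x$ and zero elsewhere. Then $x=\varphi_*x\in L(\supp x)$, so $x=w(t)$ for some word $w$. A permutation of $S$ induces an automorphism of $E$ that carries supports to supports. Hence $w$ is full.

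Fix a countable base of $S$. If $w$ is full and $U_1,\dots,U_m$ are pairwise disjoint basic open sets, then $w$ is injective on $U_1\times\dots\times U_m$, because $t$ can be recovered from $\supp w(t)$. By Proposition~\ref{prop:classical}(2), the images of this product under $t\mapsto w(t)$ and $t\mapsto(w(t),t_i)$ are Borel. The set $L\setminus\{e\}$ and the second set in the statement are countable unions of such images.
\end{proof}

An $n$-tuple $\mathbf w=(w_1,\dots,w_n)$ of words in $m$ variables is \emph{linear} if $e$ does not occur in it and each variable occurs exactly once in the whole tuple. It defines a continuous map $\mathbf w:H^m\to L^n$. We have
\begin{equation}\label{eq:linear}
H^n\subseteq\mathbf w(H^m)\ \text{ for each }\mathbf w,\qquad\qquad L^n=\bigcup_{\mathbf w}\mathbf w(H^m),
\end{equation}
where $\mathbf w$ ranges over the linear $n$-tuples. For the inclusion, set all but one variable of each $w_i$ equal to $0$. For the equality, replace each occurrence of a point of $H$ in a product by a new variable.

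\begin{lemma}\label{lem:recursion}
There is a subloop $X$ of $L$ such that the following hold for every linear $n$-tuple $\mathbf w$ in $m$ variables, for all $n$ and $m$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every non-thin Borel set $R\subseteq S^{(m)}$ contains a tuple $t$ such that $\mathbf w(t)\in X^n$ and the following is true. Whenever $Q\subseteq S$, $x\in X$ and $\supp x\subseteq Q\cup\{t_1,\dots,t_m\}$, we have $x=P(\mathbf w(t))$ for some polynomial $P$ with parameters in $Q$.
\item Every non-thin Borel set $R\subseteq S^{(m+1)}$ contains a tuple $(t,s)$ such that $\mathbf w(t)\in X^n$ and $s$ lies in the support of no element of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\mathfrak c$ pairs $(\mathbf w,R)$ as in (1) or (2). List them as $(\mathbf w^\alpha,R^\alpha)$ for $\alpha<\mathfrak c$. Using Lemma~\ref{lem:thin}, choose recursively a tuple in $R^\alpha$ none of whose coordinates has been used before. Denote it by $t^\alpha$ in case (1) and by $(t^\alpha,s^\alpha)$ in case (2). Let $X$ be generated by the entries of all the tuples $\mathbf w^\alpha(t^\alpha)$.

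No generator has $s^\alpha$ in its support, so (2) follows from \eqref{eq:supp}. For (1), let $t=t^\alpha$, and let $\varphi$ be the identity on $Q\cup\{t_1,\dots,t_m\}$ and zero elsewhere. Then $\varphi_*$ fixes $x$ and the entries of $\mathbf w^\alpha(t)$, and it maps the generators from all other stages into $L(Q)$. Writing $x$ as a product of generators and applying $\varphi_*$ gives the assertion.
\end{proof}

From now on $X$ denotes this subloop. Applying (1) to the word consisting of a single variable, we see that $X$ meets every uncountable Borel subset of $S$. In particular,
\begin{equation}\label{eq:dense}
X\cap W\ \text{ is uncountable for every nonempty open }W\subseteq H.
\end{equation}
Hence $X\cap S$ is dense in $H$, and $X$ is dense in $L$.

\begin{proposition}\label{prop:rigid}
Every continuous map $p:X^n\to X$ is the restriction of a unique polynomial.
\end{proposition}

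\begin{proof}
Uniqueness holds because $X\cap S$ is infinite. For existence, extend $p$ to a continuous map $\tilde p:D\to\overline E$, where $D\supseteq X^n$ is a $G_\delta$ subset of $\overline E^{\,n}$.

\medskip
\textbf{Claim.} For every linear $n$-tuple $\mathbf w$ in $m$ variables there is a polynomial $P_{\mathbf w}$ that agrees with $\tilde p$ on $D\cap\mathbf w(H^m)$.
\medskip

The claim suffices. Indeed, by \eqref{eq:linear} all the $P_{\mathbf w}$ agree on $(X\cap S)^n$, so they are one polynomial $P$. By \eqref{eq:linear} again, $P=p$ on $X^n$.

To prove the claim, fix $\mathbf w$ and put $q=\tilde p\circ\mathbf w$ on $\mathbf w^{-1}(D)$. By Lemma~\ref{lem:borel}, the following sets are Borel:
\begin{align*}
D'&=\{t\in S^{(m)}:\mathbf w(t)\in D,\ q(t)\in L\},\\
R_1&=S^{(m)}\setminus D',\\
R_2&=\{(t,s)\in S^{(m+1)}:t\in D',\ s\in\supp q(t)\}.
\end{align*}
If $t\in S^{(m)}$ and $\mathbf w(t)\in X^n$, then $t\in D'$ and $q(t)\in X$. Hence $R_1$ and $R_2$ are thin, by parts (1) and (2) of Lemma~\ref{lem:recursion} respectively. Let the countable set $Q_0\subseteq S$ witness this for both. For $Q\subseteq S$, write $\Omega(Q)$ for the set of tuples in $S^{(m)}$ with no coordinate in $Q$. Then
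\begin{equation}\label{eq:control}
t\in D'\quad\text{and}\quad\supp q(t)\subseteq Q_0\cup\{t_1,\dots,t_m\}\qquad\text{for all } t\in\Omega(Q_0).
\end{equation}

Let $\mathcal P$ be the countable set of $n$-ary polynomials with parameters in $Q_0$. The set
\[
R_3=\{t\in\Omega(Q_0):q(t)\neq P(\mathbf w(t))\text{ for all }P\in\mathcal P\}
\]
is Borel. It is thin, since otherwise Lemma~\ref{lem:recursion}(1), applied with $x=q(t)$ and \eqref{eq:control}, would contradict its definition. Choose a countable $Q\supseteq Q_0$ witnessing that $R_3$ is thin, and put $\Omega=\Omega(Q)$. Then $\Omega$ is covered by the relatively closed sets
\[
\Omega_P=\{t\in\Omega:q(t)=P(\mathbf w(t))\}\qquad(P\in\mathcal P).
\]
For $t\in\Omega$, the elements $\pi_Aw_i(t)$ are sums of the $\hat t_j$ over disjoint nonempty sets of indices. They are therefore linearly independent modulo $A_{Q_0}$. By Lemma~\ref{lem:normal}(2), the sets $\Omega_P$ are pairwise disjoint.

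The complement of $\Omega$ in $H^m$ is a countable union of closed affine subspaces $F_k$ of infinite codimension, namely those given by $t_i=t_j$ with $i\neq j$, or by $t_i=s$ with $s\in Q\cup\{0\}$. So $\Omega$ is dense, by Baire's theorem. It is also path connected. Indeed, given $t,t'\in\Omega$, Baire's theorem provides a point $t''$ outside the affine hulls of all the sets $F_k\cup\{t\}$ and $F_k\cup\{t'\}$. The segments from $t''$ to $t$ and to $t'$ then lie in $\Omega$.

Proposition~\ref{prop:classical}(4) now shows that $\Omega=\Omega_P$ for a single $P$. The continuous maps $q$ and $P\circ\mathbf w$ agree on the dense subset $\Omega$ of $\mathbf w^{-1}(D)$, hence on all of it. This proves the claim.
\end{proof}

We can now answer the retraction question.

\begin{theorem}\label{thm:main}
The loop $X$ is a connected separable metrizable topological Steiner loop that is not a retract of any topological group. In particular, there is a separable metrizable rectifiable space that is not retral.
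\end{theorem}

\begin{proof}
The space $L$ is connected, being a union of connected sets $w(H^m)$ that contain $e$. If $X$ were disconnected, it would have a continuous self-map with exactly two values. The polynomial extending this map would have exactly two values on $L$, because $X$ is dense in $L$. This is impossible, so $X$ is connected.

Suppose that $X$ is retral, and take $p$ as in Lemma~\ref{lem:stable}. By Proposition~\ref{prop:rigid}, $p$ is the restriction of a polynomial $P$ with parameters in a finite set $Q$. Let $(\ell_0,\mathcal T)$ be the data of its normal form. The Mal'tsev identities give
\[
\ell_0(a,b,b)=a=\ell_0(b,b,a)\qquad(a,b\in\pi_AX).
\]
Since $\pi_AX$ contains $0$ and a nonzero element, $\ell_0=a_1+a_2+a_3$.

Let $\psi(\ell)=1$ if $\ell$ has slope $(1,1,1)$, and $\psi(\ell)=0$ otherwise. By \eqref{eq:parity}, some triangle $\tau\in\mathcal T$ contains an odd number of forms of slope $(1,1,1)$. The three slopes in $\tau$ have sum zero, so this number is one. The other two slopes are different from $(1,1,1)$ and add up to it. Hence one of them has exactly two nonzero entries. If that slope is $(0,1,1)$, we replace $p$ by $p^*$, which turns it into $(1,1,0)$. We may therefore assume that $p$ is stable at $e$ and that $\tau$ contains a form
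\begin{equation}\label{eq:bad}
a_1+a_i+c\qquad\text{with } i\in\{2,3\},\ c\in A_Q.
\end{equation}

Apply Definition~\ref{def:stable} at $e$ to $O=\{x\in X:\|\pi_Zx\|<1\}$, obtaining $O'$ and the sets $U_x$. Choose an open neighbourhood $W$ of $0$ in $H$ with $X\cap W\subseteq O'$, and let $M$ be given by Lemma~\ref{lem:bounded}. By \eqref{eq:dense}, we can choose first $s_2\in X\cap S$ and then $s_3\in U_{s_2}\cap S$ so that
\[
s_2\neq s_3,\qquad s_2,s_3\notin Q,\qquad |s_2|,\,|s_3|>M+\|c\|.
\]
Consider the unary polynomial $P'(z)=P(z,s_2,s_3)$. By stability, $\|\pi_ZP'\|<1$ on $X\cap W$. By density, $\|\pi_ZP'\|\leq1$ on $W$. So all vertices of $\Gamma(P')$ have norm less than $M$.

On the other hand, $\hat s_2$ and $\hat s_3$ are linearly independent modulo $A_Q$. Substituting them for $a_2$ and $a_3$ is therefore injective on forms with constant term in $A_Q$. It carries distinct triangles of $\mathcal T$ to distinct triangles, and so it produces the normal form of $P'$. By \eqref{eq:bad}, $\hat s_i+c$ is a vertex of $\Gamma(P')$. Its norm is at least $|s_i|-\|c\|>M$, a contradiction.
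\end{proof}

\section{Coset spaces and Mal'tsev spaces}\label{sec:further}

We first use the graphs $\Gamma(P)$ to restrict the groups that can act transitively on $X$ (Theorem~\ref{thm:coset}). We then separate Mal'tsev spaces from retracts of rectifiable spaces by an explicit example (Theorem~\ref{thm:plane}).

\subsection{Transitive actions on the loop}\label{subsec:actions}

\begin{theorem}\label{thm:coset}
Let a topological group $G$ act continuously and transitively on $X$. Then
\[
N=\{g\in G:\pi_A(gx)=\pi_A(x)\text{ for all }x\in X\}
\]
is an open normal subgroup of uncountable index. Consequently, $G$ is neither separable nor connected, and $X$ is not a coset space.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rigid}, each $g\in G$ acts as a unary polynomial $P_g$. Since $gX=X$ and $\pi_A$ is not constant on $X$, its normal form is
\[
P_g(a,\zeta)=\Bigl(a+h_g,\ \zeta+\sum_{\tau\in\mathcal T_g}f_\tau(a)\Bigr),\qquad h_g=\pi_A(ge).
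\]
The map $g\mapsto h_g$ is a continuous homomorphism with kernel $N$. Its image is $\pi_AX$, which is uncountable by \eqref{eq:dense}. We must show that $N$ is open.

Write $\Gamma_g=\Gamma(P_g)$, and let $\Gamma+h$ denote the translate of a graph $\Gamma$ by $h\in A$. We have $P_{gk}=P_g\circ P_k$, so uniqueness of normal forms gives the identity of edge sets
\begin{equation}\label{eq:cocycle}
\Gamma_{gk}=\Gamma_k\mathbin{\triangle}(\Gamma_g+h_k).
\end{equation}

By continuity of the action at $(1,e)$, there are a neighbourhood $V$ of $1$ in $G$ and an open neighbourhood $W$ of $0$ in $H$ such that $\|\pi_Z(gz)\|<1$ for $g\in V$ and $z\in X\cap W$. By \eqref{eq:dense} and Lemma~\ref{lem:bounded}, there is $M>0$ such that
\begin{equation}\label{eq:small}
\text{all vertices of }\Gamma_g\text{ have norm less than }M\qquad(g\in V).
\end{equation}

By transitivity and \eqref{eq:dense}, we can fix $k\in G$ with $\|h_k\|\geq2M$. For $c\neq0$, apply \eqref{eq:parity} to the indicator function of the form $a+c$. It shows that $c$ has odd degree in $\Gamma_k$ exactly when $c=h_k$. The component of $h_k$ contains a second vertex of odd degree, which must be $0$. Thus $\Gamma_k$ contains a path from $0$ to $h_k$.

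Let $\eta>0$ be the least distance between distinct vertices of $\Gamma_k$. The set
\[
V'=\{g\in V\cap kVk^{-1}:\|h_g\|<\eta\}
\]
is a neighbourhood of $1$. Suppose that $g\in V'$ and $h_g\neq0$. Put $g'=k^{-1}gk$, so that $g'\in V$ and $h_{g'}=h_g$. Applying \eqref{eq:cocycle} to both sides of $gk=kg'$, we obtain
\[
\Gamma_k\mathbin{\triangle}(\Gamma_k+h_g)=\Gamma_{g'}\mathbin{\triangle}(\Gamma_g+h_k).
\]
Since $0<\|h_g\|<\eta$, the two graphs on the left have no common vertex. Hence
\[
\Gamma_k\subseteq\Gamma_{g'}\cup(\Gamma_g+h_k).
\]
By \eqref{eq:small}, every edge of $\Gamma_k$ has both ends in the open ball of radius $M$ about $0$, or both ends in the open ball of radius $M$ about $h_k$. These balls are disjoint, which contradicts the existence of a path from $0$ to $h_k$. Therefore $V'\subseteq N$, and $N$ is open.

A group with an open subgroup of uncountable index is neither separable nor connected. Finally, $Ne$ is disjoint from $X\cap S$, which accumulates at $e$. So $Ne$ is not open, and the orbit map $g\mapsto ge$ is not open. Since $G$ was arbitrary, $X$ is not a coset space.
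\end{proof}

\subsection{A planar Mal'tsev space}\label{subsec:plane}

Van Mill and Ridderbos \cite{vMR2005} studied retracts of coset spaces by means of small continuous self-maps and their effect on components. We use a condition of the same kind, which also holds in rectifiable spaces.

\begin{lemma}\label{lem:transport}
Let $Y$ be a retract of a rectifiable space or of a coset space, and let $O$ be a neighbourhood of $y_0\in Y$. Then there is a neighbourhood $O'$ of $y_0$ with the following property. Every $y\in Y$ has a neighbourhood $U$ such that, for each $x\in U$, some continuous map $g:Y\to Y$ satisfies $g(x)=y$ and $g(O')\subseteq O$.
\end{lemma}

\begin{proof}
If $Y$ is rectifiable, choose $O'$ and a neighbourhood $V$ of $e$ with $O'\cdot V\subseteq O$. Take $U=\{x:x\backslash y\in V\}$ and $g(z)=z\cdot(x\backslash y)$. If $Y=G/K$, choose $O'$ and a symmetric neighbourhood $V$ of $1$ with $VO'\subseteq O$. Take $U=Vy$, and let $g$ be an element of $V$ sending $x$ to $y$. Finally, if $r:Y'\to Y$ is a retraction and $Y'$ has the property, apply it to $r^{-1}(O)$, intersect the neighbourhoods with $Y$, and replace $g$ by $r\circ g|_Y$.
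\end{proof}

Let $C\subseteq\{0,1\}^{\mathbb N}$ be the countable compact set of sequences with at most two ones. Denote by $o$ the zero sequence, by $a_n$ the indicator of $\{n\}$, and by $b_{n,k}$ the indicator of $\{n,k\}$, where $n<k$. The points $b_{n,k}$ are isolated in $C$. Define the following subspace of $C\times[0,1]$:
\begin{equation}\label{eq:Y}
Y=\{(o,0)\}\ \cup\ \{(a_n,1):n\in\mathbb N\}\ \cup\ \bigcup_{n<k}\bigl(\{b_{n,k}\}\times[0,1]\bigr).
\end{equation}

\begin{theorem}\label{thm:plane}
The space $Y$ in \eqref{eq:Y} is a $\sigma$-compact Polish Mal'tsev space that embeds in the plane. It is not a retract of any rectifiable space or of any coset space. In particular, it is not retral.
\end{theorem}

\begin{proof}
The space $C$ embeds in the line, so $Y$ embeds in the plane. Both $Y$ and its complement in $C\times[0,1]$ are $\sigma$-compact, so $Y$ is Polish.

Let $y_i=(\kappa_i,t_i)\in Y$ for $i=1,2,3$. If the $\kappa_i$ are not all equal, consider the first position at which they do not all agree. Exactly one $\kappa_i$ differs there from the other two, and we put $p(y_1,y_2,y_3)=y_i$. This is the familiar rule for non-Archimedean spaces; compare \cite{GRS1997}. If all the $\kappa_i$ equal $\kappa$, put
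\[
p(y_1,y_2,y_3)=\bigl(\kappa,\ \max_it_i+\min_it_i-\med(t_1,t_2,t_3)\bigr),
\]
where $\med$ is the median. In both cases the first coordinate of the value is one of the $\kappa_i$, and the second lies between $\min_it_i$ and $\max_it_i$. The value belongs to $Y$, and the Mal'tsev identities are immediate.

Near a triple whose first coordinates are not all equal, $p$ is a projection. On the open set $(\{b_{n,k}\}\times[0,1])^3$ it is given by a continuous formula. Every remaining triple has the form $(y,y,y)$, and continuity there follows from the bounds on the coordinates just noted. Thus $Y$ is a Mal'tsev space.

Suppose that $Y$ satisfies the conclusion of Lemma~\ref{lem:transport} for $y_0=(o,0)$ and $O=\{(\kappa,t)\in Y:t<1\}$. Choose $n$ so large that $(b_{n,k},0)\in O'$ for all $k>n$. Let $U$ be the corresponding neighbourhood of $y=(a_n,1)$, and choose $k>n$ with $x=(b_{n,k},1)\in U$. We obtain a continuous map $g$ with $g(x)=y$ and $g(O')\subseteq O$.

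Since $C$ is totally disconnected, the component of $y$ in $Y$ is $\{y\}$. Hence $g$ is constant on the segment $\{b_{n,k}\}\times[0,1]$. So $g(b_{n,k},0)=y\notin O$, a contradiction.
\end{proof}

Every $\sigma$-compact space is $\sigma$-pseudocompact, so Theorem~\ref{thm:plane} answers the part of \cite[Question~4.16(i)]{FG} that concerns retral spaces. It does not address the other part, which concerns the countable chain condition. Together with Theorem~\ref{thm:main}, it gives the following.

\begin{corollary}\label{cor:strict}
Neither of the implications
\[
\text{retral}\ \Longrightarrow\ \text{retract of a rectifiable space}\ \Longrightarrow\ \text{Mal'tsev}
\]
can be reversed, even for separable metrizable spaces.
\end{corollary}

\section{Conclusion and further questions}\label{sec:conclusion}

A separable metrizable commutative loop can fail to be a retract of a topological group (Theorem~\ref{thm:main}) and to be a coset space of one (Theorem~\ref{thm:coset}). For Mal'tsev spaces, Sipacheva's theorem does not extend from compact spaces to $\sigma$-compact Polish spaces (Theorem~\ref{thm:plane}).

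Our methods leave three questions open. The loop $X$ is obtained by transfinite recursion, and we do not know whether a Polish or $\sigma$-compact metrizable rectifiable space must be retral, or must be a coset space. We also do not know whether a weak associative law, such as the Moufang or Bol identity, forces a metrizable loop to be retral. Lastly, Lemma~\ref{lem:transport} does not distinguish rectifiable spaces from coset spaces, and it remains possible that every metrizable rectifiable space is a retract of a coset space.

\end{document}
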